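# Differentiable fractions and tangent spaces of class $C^k$ on a complex analytic set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $C^k$ geometry of a complex analytic set is complex analytic for $k=1$, and in general for no finite $k\ge 2$. For each $k\ge 2$ there is an irreducible curve germ whose $C^k$ embedding dimension is odd, and we determine all the real vector spaces which are $C^k$ tangent spaces of complex germs. The sheaf of meromorphic functions of class $C^1$ is coherent. For every finite class beyond $C^1$, coherence fails on a locally irreducible surface. The sets along which a continuous rational function can fail to be $C^k$, $k\ge2$, are exactly the closed semialgebraic sets.

## Introduction

A regularity condition imposed on the meromorphic functions of a complex analytic set $X$ defines a sheaf of algebras between $\mathcal O_X$ and its normalization. This sheaf is known to be coherent for continuous functions (Andreotti and Norguet [AN67]), for Lipschitz functions (Pham and Teissier [PT69]) and for Hölder functions (Bernard and Rangachev [BR26]). At the other end of the scale, a meromorphic function of class $C^\infty$ is holomorphic (Malgrange [Mal63]), and on a given germ some finite order of differentiability already suffices (Spallek [Spa65]).

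The intermediate orders were studied by Bloom [Blo69], Becker and Polking [BP73], Becker and Stutz [BS73] and Becker [Bec77], [Bec82]. Their geometric counterpart is the *tangent space of class $C^k$*, that is, the tangent space of a smallest $C^k$ manifold containing the germ. For large $k$ it is the Zariski tangent space [Bec77]. As far as we know, two basic questions have remained unanswered for a general order $k$. *Is the tangent space of class $C^k$ a complex vector space? Is the sheaf of meromorphic functions of class $C^k$ coherent?*

We answer both questions for every $k$. For $k=1$ the answers are positive (Section 1). For $k\ge2$ they are negative, even on locally irreducible sets. In Section 2 we construct a branch of $C^k$ embedding dimension $9$, and we show that the $C^k$ embedding dimensions of singular germs of pure dimension $n$ are all the integers $\geq 2n+2$. In Section 3 we construct a family of branches on which a meromorphic function is $C^k$ except along a circle. In Section 4 the circle is replaced by an arbitrary closed semialgebraic set. Section 5 shows, on plane curves, that the order in Spallek's theorem is not invariant under the automorphisms of the field $\mathbf C$.

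The positive results combine the blow-up of the diagonal with Glaeser's construction of the paratangent bundle [Gla58]. The negative ones come from the real affine relations which can hold among several points tending to the same singular point.

## Preliminaries

**(Differentiable functions on closed sets)**

### Conventions

Throughout, $X$ is a reduced analytic subset of an open set of $\mathbf C^d$, and $\overline{\mathcal O}_X$ is the coherent sheaf of its locally bounded meromorphic functions. We write $C^{k,\alpha}$, $0\le\alpha\le1$, for the usual Hölder classes, with $C^{k,0}=C^k$.

A *fraction* is a germ of meromorphic function. It is *of class $C^{k,\alpha}$ at $p$* if it is the restriction of a complex valued function of that class defined near $p$ in $\mathbf C^d$. These fractions form a sheaf of $\mathcal O_X$-algebras $\mathcal O_X^{k,\alpha}\subset\overline{\mathcal O}_X$, and we put $\mathcal O^k_X=\mathcal O_X^{k,0}$. Homogeneity always refers to positive real scalars.

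### 0.1 Tangent spaces of class $C^k$

Let $E$ be a locally closed subset of a Euclidean space, let $p\in E$ and let $k\ge1$. We put
$$T^k_pE=\bigcap_\varphi\ker d\varphi_p ,$$
where $\varphi$ runs over the germs at $p$ of real $C^k$ functions vanishing on $E$. This real vector space increases with $k$. The union $T^kE$ of the sets $\{p\}\times T^k_pE$ is closed over $E$. It contains the *limits of secants*, that is, the limits of $(x_\nu-x'_\nu)/|x_\nu-x'_\nu|$ where $x_\nu\neq x'_\nu$ tend to the same point of $E$.

By the implicit function theorem, $\dim_{\mathbf R}T^k_pE$ is the least dimension of a $C^k$ submanifold containing the germ $(E,p)$. We call it the *$C^k$ embedding dimension*.

**Lemma 0.1.** *A continuous function $f:E\to\mathbf C$ has a $C^k$ extension near $p$ if and only if the space $T^k$ of its graph at $(p,f(p))$ contains no nonzero vertical vector.*

*Proof.* If $\varphi$ extends $f$, the real and imaginary parts of $w-\varphi(x)$ vanish on the graph. Conversely, choose two real $C^k$ functions vanishing on the graph whose differentials are independent on the vertical plane, and solve for $w$. ∎

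### 0.2 Two estimates

The first estimate will be used to construct extensions.

**Lemma 0.2.** *Let $t$ be one of the complex coordinates on an open set $U$, and let $\varphi$ be smooth on $U\setminus\{t=0\}$. Suppose that its derivatives of order $\le k$ tend to $0$ with $t$, locally uniformly. Then its extension by zero is $C^k$, with zero $k$-jet along $\{t=0\}$.*

This is the classical lemma of Hestenes. It applies to $c(t)g$ whenever $g$ is smooth and $c$ is smooth on $\mathbf C^*$ and homogeneous of degree $>k$.

The second estimate will be used to rule extensions out.

**Lemma 0.3.** *Let $\varphi$ be of class $C^{1,\beta}$, $0<\beta\le1$, near a closed ball. There is a constant $C$ such that, for all points $x_0,x_1,\dots,x_m$ of the ball and all real numbers $\lambda_1,\dots,\lambda_m$ of sum zero,*
$$\Big|\sum\lambda_i\varphi(x_i)-d\varphi_{x_0}\Big(\sum\lambda_ix_i\Big)\Big|\le C\sum|\lambda_i|\,|x_i-x_0|^{1+\beta}.$$

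*Proof.* Apply Taylor's formula at $x_0$ to each $\varphi(x_i)$, and use that $d\varphi_{x_0}$ is real linear. ∎

### 0.3 Weights on the roots of unity

Let $(l_j)_{j\in\mathbf Z/n}$ be complex numbers with $l_0=0$ and $l_{-j}=\overline{l_j}$. For $\zeta^n=1$, put $\lambda_\zeta=\frac1n\sum_jl_j\zeta^{-j}$. These weights are real, and
$$\sum_\zeta\lambda_\zeta=0,\qquad\sum_\zeta\lambda_\zeta\zeta^j=l_j,\qquad|\lambda_\zeta|\le\max_j|l_j|. \tag{0}$$

## 1. The first order: limits of secants

The next lemma is essentially due to Glaeser [Gla58].

**Lemma 1.1.** *Let $V$ be a family of real vector spaces $V_x$, $x\in E$, whose union is closed over $E$ and contains the limits of secants. Then $T^1E\subset V$.*

*Proof.* Let $\ell$ be a real linear form vanishing on $V_p$. Since $V$ is closed, the annihilators $V_x^\perp$ form a lower semicontinuous family. By Michael's selection theorem [Mic56], there is a continuous map $x\mapsto\ell_x\in V_x^\perp$ with $\ell_p=\ell$.

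Since $V$ contains the limits of secants, $\ell_x(x'-x)=o(|x'-x|)$ uniformly on compact subsets of $E$. Whitney's extension theorem [Whi34] then gives a $C^1$ function vanishing on $E$ near $p$, with differential $\ell$ at $p$. Hence $\ell$ vanishes on $T^1_pE$. ∎

**Proposition 1.2.** *The set $T^1X$ is complex analytic in $X\times\mathbf C^d$, and its fibres are complex vector spaces.*

Spaces $T^1$ of analytic sets are considered in [Blo69] and [BS73], and we claim no novelty for the assertion on the fibres. We give a proof because we need the total space.

*Proof.* Let $\widehat E\subset X\times X\times\mathbf P^{d-1}$ be the blow-up of the diagonal, that is, the closure of the graph of $(z,z')\mapsto[z-z']$. Its exceptional divisor defines an analytic family of complex cones $K\subset X\times\mathbf C^d$, in which we include the zero section. This is Whitney's cone $C_5$ [Whi65].

We first check that $K\subset T^1X$. Let $(x,x,[v])$ be a point of the exceptional divisor, with $v_j=1$. The function $h=z_j-z'_j$ vanishes there and is not constant on any component of $\widehat E$ through this point. So it takes values of every argument $\theta$ arbitrarily near the point. Along such values, $(z-z')/|h|$ tends to $e^{i\theta}v$. Thus $\mathbf Cv\subset T^1_xX$.

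For an analytic family of cones $K$, let $\sigma(K)$ be the closure of the union of the linear spans of its fibres. This set is again analytic. Indeed, for $1\le j\le d$, consider the tuples $(x,\ell_1,\dots,\ell_j,v)$ in which $\ell_1,\dots,\ell_j$ are independent lines of $K_x$ and $v$ lies in their sum. They form the difference of two analytic subsets of $X\times(\mathbf P^{d-1})^j\times\mathbf C^d$. The closure of this difference is analytic, and so is its image under the proper projection to $X\times\mathbf C^d$. The union of these images and of the zero section is $\sigma(K)$.

Let $V^i_x$ be the span of the fibre of $\sigma^i(K)$ at $x$, and let $d_i(x)$ be its complex dimension. By compactness of the Grassmannians, $d_i(x')\le d_{i+1}(x)$ for $x'$ near $x$. Following Glaeser (see also [BMP03]), we show by induction on $j$ that

> if $d_{2j+1}(x)\le j$, then $V^i_x$ does not depend on $i\ge2j+1$.

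For $j=0$, the family $V^0$ is zero near $x$, and the assertion is clear. Let $j\geq1$ and let $x'$ be near $x$, so that $d_{2j}(x')\le j$. Either $d_{2j-1}(x')\le j-1$ and the induction hypothesis applies, or $d_{2j-1}(x')=j$. In both cases $V^{2j}_{x'}=V^{2j-1}_{x'}$. Since $\sigma$ is a local operation, the sequence is stationary near $x$.

Taking $j=d$, we see that $V=V^{2d+1}$ equals $\sigma^{2d+2}(K)$. So $V$ is closed and analytic, with complex linear fibres. It is contained in $T^1X$, which is closed, has linear fibres and contains $K$. Lemma 1.1 gives the opposite inclusion. ∎

**Theorem 1.3.** *The sheaf $\mathcal O^1_X$ is coherent.*

*Proof.* The sheaf $\widetilde{\mathcal O}_X$ of locally Lipschitz fractions is coherent [PT69, Section 1], and it contains $\mathcal O^1_X$. Fix $p\in X$, and consider the pairs of coherent sheaves $(\mathcal G,\mathcal F)$, defined near $p$, such that
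$$\mathcal G\subset\mathcal O^1_X\subset\mathcal F\subset\widetilde{\mathcal O}_X .$$
Choose a pair for which the germ $Z$ at $p$ of the support of $\mathcal F/\mathcal G$ is minimal. Among the pairs with this $Z$, choose one which minimizes the sum of the lengths of $(\mathcal F/\mathcal G)_p$ at the minimal primes of $Z$. We must show that $Z$ is empty.

Let $f_1,\dots,f_m$ generate $\mathcal F$ near $p$. Their graph $\widehat X\subset\mathbf C^d\times\mathbf C^m$ is analytic, being a finite image of the normalization of $X$, and it is homeomorphic to $X$. Write the vectors of $T^1\widehat X$ as $(\xi,\eta)$. Let $W\subset X\times\mathbf P^{m-1}$ be the set of directions of those with $\xi=0$. By Proposition 1.2, $W$ is analytic. So is its image $Z'$ under the projection $\pi:W\to X$.

Let $\mathcal K\subset\mathcal O_X^m$ be the sheaf of the $(a_i)$ such that $\sum a_i\eta_i=0$ on $W$. It is the kernel of $\mathcal O_X^m\to\pi_*\mathcal O_W(1)$, so it is coherent.

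Suppose that $\sum a_if_i$ has a $C^1$ extension $\varphi$. Then $\sum a_i(z)w_i-\varphi(z)$ vanishes on $\widehat X$, so $(a_i)\in\mathcal K$. In particular $\mathcal K$ contains the relations among the $f_i$. Therefore the image $\mathcal F'$ of $\mathcal K$ in $\mathcal F$ is coherent, contains $\mathcal O^1_X$, and satisfies
$$\operatorname{supp}\mathcal F/\mathcal F'=\operatorname{supp}\mathcal O_X^m/\mathcal K=Z'\subset Z .$$

**Lemma 1.4.** *Let $\mathcal I$ be the ideal of $Z'$. Near $p$, one has $\mathcal I^{M+1}\mathcal F\subset\mathcal O^1_X$ for some $M$.*

*Proof of Lemma 1.4.* Let $\delta$ be the sum of the moduli of generators of the ideal of $Z'$ in $\mathbf C^d$. On the projectivization of $T^1\widehat X$, the function $\delta$ vanishes wherever $\xi=0$. By Łojasiewicz's inequality there is $M\ge1$ such that
$$\delta^M|\eta|\le C|\xi|\quad\text{on }T^1\widehat X\text{ near }p. \tag{1}$$

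Let $h$ be a product of $M+1$ of the generators, and put $g=hf_i$. We define a family $V$ on the graph of $g$ as follows.

- Over $x\notin Z'$, the space $V_x$ is the image of the fibre of $T^1\widehat X$ under $(\xi,\eta)\mapsto(\xi,\ f_i\,dh(\xi)+h\eta_i)$.
- Over $x\in Z'$, we put $V_x=\mathbf C^d\times0$.

By (1), the family $V$ is closed outside $Z'$, and the last component of its vectors is $O(\delta|\xi|)$. So $V$ is closed and has no nonzero vertical vector.

It also contains the limits of secants. Outside $Z'$, this holds because the $f_j$ are Lipschitz, so that after passing to a subsequence a limit of secants lifts to $T^1\widehat X$. At a point of $Z'$, both $h$ and $dh$ vanish, so that $g(x)-g(x')=o(|x-x'|)$. Lemmas 1.1 and 0.1 show that $g$ is of class $C^1$. ∎

The pair $(\mathcal I^{M+1}\mathcal F,\mathcal F)$ has its support in $Z'$, so $Z'=Z$ by minimality. If $Z$ were not empty, the pair $(\mathcal G,\mathcal F')$ would have either a smaller support or a smaller sum of lengths. This proves Theorem 1.3. ∎

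## 2. Tangent spaces of odd dimension

A difference of two points can be given any argument, and this is why $T^1X$ is complex. From the second order on, Lemma 0.3 produces tangent vectors out of real affine relations among several points. Such a relation may exist along certain real arcs only.

**Theorem 2.1.** *Let $k\ge2$, $N=k+3$ and $q=4N-3$. Let $X\subset\mathbf C^5$ be the branch*
$$t=\tau^8,\quad y_1=t^N(\tau+\tau^3+\tau^4),\quad y_2=t^N(\tau^2+\tau^{-1}),\quad y_3=t^N(\tau^{-3}+\tau^{-2}),\quad u=\tau^{4q}.$$
*For $2\le j\le k$, the space $T^j_0X$ is the real hyperplane $\{\operatorname{Im}u=0\}$. In particular, the $C^k$ embedding dimension of $X$ is $9$.*

*Proof.* We begin by constructing a real hypersurface which contains $X$. Put $\rho=|t|^{1/4}=\tau\bar\tau$. On $X$ we have
$$\frac{y_1+\rho y_2+\rho^3y_3}{t^N}=(\tau+\bar\tau)+\rho(\tau^2+\bar\tau^2)+(\tau^3+\bar\tau^3)+\tau^4 ,$$
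and the imaginary part of this expression is $\operatorname{Im}\tau^4$. Since $q$ is odd, the real function
$$Q=\frac{\operatorname{Im}\tau^{4q}}{\operatorname{Im}\tau^4}=\sum_{j=0}^{q-1}\tau^{4j}\bar\tau^{4(q-1-j)}$$
depends only on $t$. It is smooth on $\mathbf C^*$ and homogeneous of degree $2N-2$ in $t$. Put
$$\psi=Q(t)\,\operatorname{Im}\frac{y_1+\rho y_2+\rho^3y_3}{t^N}.$$
This function is real linear in $y$, and its coefficients are homogeneous in $t$ of degree at least $N-2>k$. By Lemma 0.2 it is $C^k$, with $d\psi_0=0$. Since $\operatorname{Im}u=\psi$ on $X$, we obtain $T^k_0X\subset\{\operatorname{Im}u=0\}$.

It remains to show that $T^2_0X$ contains this hyperplane. It contains the $t$-axis, which is the tangent line of $X$. Let $\varphi$ be a real $C^2$ function vanishing on $X$. Let $x_\zeta$ be the point of parameter $\zeta\tau$, where $\zeta^8=1$, and put $x_0=(t,0,0,0,0)$. Then $|x_\zeta-x_0|=O(|\tau|^{8N-3})$.

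Take bounded numbers $l_1,l_2,l_3\in\mathbf C$ and $l_4\in\mathbf R$, and the corresponding weights (0). The vector $w=\sum\lambda_\zeta x_\zeta$ is
$$w=\big(0,\ t^N(\tau l_1+\tau^3l_3+\tau^4l_4),\ t^N(\tau^2l_2+\tau^{-1}\bar l_1),\ t^N(\tau^{-3}\bar l_3+\tau^{-2}\bar l_2),\ \tau^{4q}l_4\big),$$
and Lemma 0.3 gives
$$d\varphi_{x_0}(w)=O(r^{16N-6}),\qquad r=|\tau|. \tag{2}$$
We make four choices, in which $c\in\mathbf C$ and $\theta\in\mathbf R$ are arbitrary.

| $\tau$ | $(l_1,l_2,l_3,l_4)$ | $w$ |
|---|---|---|
| $r$ | $(0,0,\bar c,0)$ | $r^{8N-3}\,(0,\,r^6\bar c,\,0,\,c,\,0)$ |
| $r$ | $(\bar c,0,0,0)$ | $r^{8N-1}\,(0,\,r^2\bar c,\,c,\,0,\,0)$ |
| $re^{i\theta}$ | $(-r^3e^{-i\theta},\,e^{-2i\theta},\,-re^{-3i\theta},\,0)$ | $r^{8N+4}\,(0,\,-2e^{8Ni\theta},\,0,\,0,\,0)$ |
| $r$ | $(-r^3,1,-r,2)$ | $r^{16N-12}\,(0,0,0,0,2)$ |

Each of the four exponents is smaller than $16N-6$. Divide (2) by the corresponding power of $r$ and let $r$ tend to $0$. We find that $d\varphi_0$ vanishes on the three complex $y$-axes and on the real $u$-axis. ∎

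**Corollary 2.2.** *For every $k\ge2$ there is a branch in $\mathbf C^4$ carrying a fraction whose imaginary part has a $C^k$ extension, while its real part has no $C^2$ extension.*

*Proof.* The map $\tau\mapsto(t,y)$ is injective near $0$, because $y_3$ has odd order. So $u$ is a continuous fraction on its image, and $\psi$ extends $\operatorname{Im}u$. A $C^2$ extension of $\operatorname{Re}u$ would exclude the real $u$-axis from $T^2_0X$. ∎

If reducible germs are allowed, the possible tangent spaces can be described completely.

**Theorem 2.3.** *Let $k\ge2$ and $n\ge1$, and let $T$ be a real vector subspace of $\mathbf C^d$. The following properties are equivalent:*

1. *$T=T^k_0X$ for some singular germ $X\subset\mathbf C^d$ of pure dimension $n$;*
2. *$\dim_{\mathbf C}(T\cap iT)\ge n+1$.*

*Consequently, the $C^k$ embedding dimensions of singular germs of pure dimension $n$ are exactly the integers $\ge2n+2$.*

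*Proof.* Assume (1). By Proposition 1.2, $T^1_0X$ is a complex subspace of $T$. Suppose that its dimension is at most $n$. Then some complex linear map $\mathbf C^d\to\mathbf C^n$ is injective on it. Since $T^1_0X$ contains the limits of secants, this map is injective on $X$ near $0$. So it is finite of degree one on $X$, and it is an isomorphism because $\mathbf C^n$ is normal. This contradicts (1), and (2) follows.

Assume (2). In suitable complex coordinates,
$$T=\mathbf C^{n-1}\times\mathbf C^m\times\mathbf R^r\times0,\qquad m\ge2 .$$
We have $T^k_0(\mathbf C^{n-1}\times Y)=\mathbf C^{n-1}\times T^k_0Y$. So it is enough to find a singular curve $Y\subset\mathbf C^m\times\mathbf C^r$ with $T^k_0Y=\mathbf C^m\times\mathbf R^r$.

Write $(t,y,v)$ for the coordinates of $\mathbf C^m=\mathbf C\times\mathbf C\times\mathbf C^{m-2}$, and $u=\sum u_je_j$ for those of $\mathbf C^r$. Put $N=k+2$ and $y_j=y-jt$. Let $Y$ be the union of the coordinate axes of $\mathbf C^m$ and of the following three branches in $\{v=0\}$, for each $j=1,\dots,r$:
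$$(y_j,u)=(0,0),\qquad(y_j,u)=(t^N,0),\qquad(y_j,u)=\big(t^N(t-1),\ t^{2N-1}e_j\big).$$

Choose a real function $\chi_j$, smooth and homogeneous of degree $0$ on $\mathbf C^m\setminus 0$, equal to $1$ near the line $\{y_j=v=0\}$ and supported in $\{|y_j|+|v|\le|t|/3\}$. Put
$$\psi_j=\chi_j\,\frac{\operatorname{Im}t^{2N-1}}{\operatorname{Im}t}\,\operatorname{Im}\frac{y_j}{t^N}.$$
The middle factor is a real polynomial. So $\psi_j$ is smooth outside $0$ and homogeneous of degree $k+1$. It is therefore $C^k$, with zero differential at $0$. On every branch of $Y$ we have $\operatorname{Im}u_j=\psi_j$ near $0$. Hence $T^k_0Y\subset\mathbf C^m\times\mathbf R^r$.

Conversely, $T^k_0Y$ contains the axes of $\mathbf C^m$. Let $\varphi$ be a real $C^2$ function vanishing on $Y$. For small real $t>0$, give the weights $t-2$, $1-t$ and $1$ to the three points of the $j$-th triple. The weights have sum zero, and the weighted sum of the points is $t^{2N-1}e_j$. Lemma 0.3, with $x_0$ the first point, gives $t^{2N-1}d\varphi_{x_0}(e_j)=O(t^{2N})$. Hence $d\varphi_0(e_j)=0$. ∎

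**Question 1.** Can a normal germ have odd $C^k$ embedding dimension?

## 3. Fractions of higher order on a family of branches

If $\mathcal O^{k,\alpha}_X$ is coherent, the points where a section $f$ of $\overline{\mathcal O}_X$ fails to be of class $C^{k,\alpha}$ form a complex analytic set. Indeed, they form the support of the image of $f$ in $\overline{\mathcal O}_X/\mathcal O_X^{k,\alpha}$. We now show that this set can be a circle.

Fix $k\ge1$ and $0<\beta\le1$. Put $D=N+k+1$, where $N$ is so large that
$$7D+2<(7N-3)(1+\beta). \tag{3}$$
Consider the finite map $(s,\tau)\mapsto(s,t,y_1,y_2,y_3)$ given by $t=\tau^7$ and $y_\mu=t^N\eta_\mu$, where
$$\eta_1=\tau+\tau^3,\qquad\eta_2=\tau^2+\tau^{-1},\qquad\eta_3=\tau^{-3}+s\tau^{-2}.$$
For small $|\tau|$ the map is injective, as one sees from $t$ and $y_2$. Near the $s$-axis, its image is thus a locally irreducible surface $X\subset\mathbf C^5$, smooth outside that axis.

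**Proposition 3.1.** *The fraction $f=t^D\tau^2$ is of class $C^k$ at every point of $X$ outside the circle $\{|s|=1,\ \tau=0\}$. It is of class $C^{1,\beta}$ at no point of this circle.*

*Proof.* Outside the $s$-axis, $f$ is holomorphic. Put $\rho=|t|^{2/7}$, and regard $\eta_\mu=y_\mu/t^N$ as a function on $\{t\ne0\}\subset\mathbf C^5$. The function
$$\Lambda=\bar\eta_2+\rho^2\bar\eta_3-\rho^{-1}\eta_1$$
equals $\bar\tau^2+\bar s\tau^2$ on $X$. For $|s|\ne1$ we therefore have, on $X$,
$$f=t^D\,\frac{\bar\Lambda-s\Lambda}{1-|s|^2}.$$
The right-hand side is real linear in $y$. Its coefficients are products of smooth functions of $s$ and of homogeneous functions of $t$ of degree at least $D-N-\frac27>k$. By Lemma 0.2 it is $C^k$.

Now let $|s|=1$, and choose $\omega$ with $\omega^2=-s$. For real $\tau>0$, let $x_\zeta$ be the point of parameters $(s,\zeta\tau)$, where $\zeta^7=1$. Take the weights (0) given by
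$$l_1=-\tau^3\bar\omega,\qquad l_2=\omega,\qquad l_3=\tau\bar\omega .$$
We have
$$\tau l_1+\tau^3l_3=0,\qquad\tau^2l_2+\tau^{-1}\bar l_1=0,\qquad\tau^{-3}\bar l_3+s\tau^{-2}\bar l_2=\tau^{-2}\bar\omega(\omega^2+s)=0 .$$
Hence $\sum\lambda_\zeta x_\zeta=0$, whereas $\sum\lambda_\zeta f(x_\zeta)=\omega\tau^{7D+2}$. If $f$ were of class $C^{1,\beta}$ at $(s,0)$, Lemma 0.3 with $x_0=(s,t,0,0,0)$ would give
$$\tau^{7D+2}=O\big(\tau^{(7N-3)(1+\beta)}\big).$$
This contradicts (3). ∎

**Theorem 3.2.** *Let $k\ge1$ and $0\le\alpha\le1$. The sheaf $\mathcal O_X^{k,\alpha}$ is coherent for every $X$ if and only if $(k,\alpha)=(1,0)$. In all other cases it fails to be coherent on a locally irreducible surface with smooth normalization.*

*Proof.* The case $(1,0)$ is Theorem 1.3. In the other cases, locally $C^{k+1}\subset C^{k,\alpha}\subset C^{1,\beta}$ for some $\beta>0$. Proposition 3.1, applied to $k+1$ and $\beta$, gives a fraction which fails to be $C^{k,\alpha}$ exactly along a circle. ∎

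With the results recalled in the Introduction, this settles the whole Hölder scale. Coherence always holds for the classes $C^0$, $C^{0,\alpha}$, $C^1$ and $C^\infty$, and for these only. The dimension of the example is minimal, since on a curve every $\mathcal O_X$-module between $\mathcal O_X$ and $\overline{\mathcal O}_X$ is coherent.

## 4. The locus of non-differentiability

For a continuous rational function $f$ on an affine algebraic set $X$, let $\Sigma^k(f)$ be the set of points where $f$ is not of class $C^k$.

**Theorem 4.1.** *Let $k\ge2$.*

1. *The set $\Sigma^k(f)$ is closed and semialgebraic.*
2. *Let $\Sigma\subset\mathbf C^r$ be any closed semialgebraic set, and let $0<\beta\le1$. There are an algebraic set $X$ of pure dimension containing $\mathbf C^r$ as a coordinate subspace, and a continuous rational function $f$ on $X$, such that $\Sigma^k(f)=\Sigma$. Moreover, $f$ is of class $C^{1,\beta}$ at no point of $\Sigma$.*

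Assertion (1) follows from a theorem of Fefferman, as we explain in the Appendix. For (2), we encode $\Sigma$ in a real polynomial $\Delta$, and then encode the vanishing of $\Delta$ in a real linear relation among holomorphic vectors.

*Proof of (2).* By the finiteness theorem [BCR98, Theorem 2.7.2], we can write
$$\Sigma=\bigcup_{a=1}^b\{s:\ g_{a1}(s)\ge0,\dots,g_{am}(s)\ge0\},\qquad b,m\ge1,$$
with real polynomials $g_{aj}$. On the space of the $\xi=(s,v,t)\in\mathbf C^r\times\mathbf C^m\times\mathbf C$, put
$$\Delta(\xi)=\prod_{a=1}^b\ \sum_{j=1}^m\big(|v_j|^2-g_{aj}(s)|t|^2\big)^2 .$$
This polynomial has two properties.

- (i) Every point $(s,0,0)$ with $s\in\Sigma$ is a limit of zeros of $\Delta$ with $t\ne0$.
- (ii) Near any other point of $\{t=0\}$, one has $\Delta\ge c|t|^{4b}$ for some $c>0$.

For (i), choose $a$ with all $g_{aj}(s)\geq 0$ and take $v_j=t\sqrt{g_{aj}(s)}$. For (ii), every factor is positive at a point with $t=0$ and $v\ne0$. If $v=0$ and $s\notin\Sigma$, every factor contains a term with $g_{aj}(s)<0$.

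We now use the familiar device of linearizing a polynomial by one unknown per monomial. Let $\mathcal M$ be the set of monomials of degree at most $\deg\Delta$ in the real coordinates of $\xi$. Write $\Delta=\sum\Delta_\mu\mu$, and let $(e_\mu)$ be the standard basis of $\mathbf C^{\mathcal M}$. For each $\mu\ne1$, choose a factorization $\mu=x_\mu\mu'$ in which $x_\mu$ is a real coordinate. Let $L_\mu$ be the complex linear form with $\operatorname{Im}L_\mu=x_\mu$. Put
$$P_\mu=ie_\mu-L_\mu(\xi)e_{\mu'}\quad(\mu\ne1),\qquad P_*=\sum_\mu(1+i\Delta_\mu)e_\mu .$$

**Lemma 4.2.** *There are real polynomials $a_\mu(\xi)$ and $b_\mu(\xi)$ such that*
$$P_*=\sum_{\mu\neq1}a_\mu P_\mu+\sum_\mu b_\mu e_\mu+i\Delta e_1 .$$
*The real linear form $\ell_\xi(y)=\sum_\mu\mu(\xi)\operatorname{Im}y_\mu$ vanishes on the $e_\mu$ and on the $P_\mu$, and $\ell_\xi(P_*)=\Delta(\xi)$.*

*Proof of Lemma 4.2.* We have $\operatorname{Im}P_\mu=e_\mu-x_\mu e_{\mu'}$. By induction on the degree, $e_\mu-\mu e_1$ is a combination of these vectors with real polynomial coefficients. So the same holds for $\operatorname{Im}P_*-\Delta e_1$. This defines the $a_\mu$, and the real parts then define the $b_\mu$. The assertions on $\ell_\xi$ are immediate. ∎

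Put $D=N+(4b+1)(k+1)$, where $N$ is so large that $D<N(1+\beta)$. Let $X$ be the union of the graphs $y=t^NP(\xi)$, where $P$ runs over $0$, the $e_\mu$, the $P_\mu$ and $P_*$. Let $f$ be equal to $t^D$ on the last graph and to $0$ on the others.

All the coordinates of $P_*$ have real part $1$, and this is true of none of the other vectors. So the last graph meets the others only along $\{t=0\}$. Thus $f$ is rational and continuous, and it is holomorphic where $t\ne0$.

Consider a point of $X\cap\{t=0\}$ outside $\Sigma$. By (ii) and Lemma 4.2, the function
$$\varphi=\frac{t^D}{\Delta(\xi)}\,\ell_\xi\!\left(\frac y{t^N}\right)$$
is smooth near this point for $t\neq0$, and equals $f$ on $X$. The derivatives of order $\le k$ of $1/\Delta$ are $O(|t|^{-4b(k+1)})$. Those of $t^D\ell_\xi(y/t^N)$ are $O(|t|^{D-N-k})$. So those of $\varphi$ are $O(|t|)$, and $\varphi$ is $C^k$ by Lemma 0.2.

Finally, suppose that $f$ is of class $C^{1,\beta}$ at a point of $\Sigma$. Approach this point by zeros $\xi$ of $\Delta$ with $t\ne0$, as in (i). Give the weights $1$, $-a_\mu$ and $-b_\mu$ to the points above $\xi$ defined by $P_*$, $P_\mu$ and $e_\mu$. Give to $x_0=(\xi,0)$ the weight which makes the total zero. The weights are bounded, and by Lemma 4.2 the weighted sum of the points is zero. Lemma 0.3 gives $|t|^D=O(|t|^{N(1+\beta)})$, a contradiction. ∎

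**Corollary 4.3.** *For $k\geq2$, every closed semialgebraic subset of $\mathbf C^r$ is the set of points of some complex algebraic set at which the space $T^k$ meets a fixed complex line nontrivially.*

*Proof.* The graph of the above function $f$ is a union of graphs of polynomial maps. Apply Lemma 0.1 to it. ∎

## 5. The case of plane curves

For a germ $X$, let $\kappa(X)$ be the least $k$ such that every fraction of class $C^k$ is holomorphic. It is finite by Spallek's theorem. Becker [Bec82] found plane curves with the same characteristic pairs and different critical degrees of differentiability. The following example shows that $\kappa$ is not even an algebraic invariant.

**Proposition 5.1.** *Let $N\ge4$ and $s\ne0,1$, and let $X_s$ be the germ $y(y-t^N)(y-st^N)=0$. If $s$ is real, then $\kappa(X_s)\le2$. Otherwise $\kappa(X_s)\ge N-1$.*

*Proof.* Every fraction can be written uniquely as $a+by+cy(y-t^N)$ with $a,b,c$ meromorphic in $t$. It is holomorphic if and only if $a$, $b$ and $c$ are.

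Let $s$ be real, and let the fraction be of class $C^2$. Its boundedness on the first branch shows that $a$ is holomorphic. The Lipschitz condition between the first two branches shows that $b$ is holomorphic. Now give the weights $s-1$, $-s$ and $1$ to the three points above $t$. Lemma 0.3 gives $s(s-1)c(t)t^{2N}=O(|t|^{2N})$, so $c$ is holomorphic.

If $s$ is not real, the fraction $y(y-t^N)/t$, which is not holomorphic, is the restriction of
$$\frac{s(s-1)}{\operatorname{Im}s}\;t^{2N-1}\operatorname{Im}\frac y{t^N}.$$
This function is $C^{N-2}$ by Lemma 0.2. ∎

For instance, $s=\sqrt[3]2$ and $s=e^{2i\pi/3}\sqrt[3]2$ give curves which are conjugate under an automorphism of $\mathbf C$, and whose orders $\kappa$ are as far apart as one wishes.

## Speculation on generic coherence

Theorem 4.1 suggests that the sheaves $\mathcal O^k_X$ should be studied along real strata. In Section 3, the obstruction that we found lies on a real hypersurface of the singular locus. We do not know how general this is.

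**Question 2.** Is $\mathcal O^k_X$ always coherent outside a closed subanalytic set which is nowhere dense in the singular locus of $X$?

## Appendix: semialgebraicity of $\Sigma^k(f)$

Let $E\subset\mathbf R^n$ be closed, let $f:E\to\mathbf R$, and let $\mathcal P$ be the space of polynomials of degree at most $k$. Put $H_0(x)=\{P\in\mathcal P:P(x)=f(x)\}$. Given an integer $J$, define $H_{l+1}(x_0)$ as the set of the $P_0\in H_l(x_0)$ with the following property. For every $\varepsilon>0$ there is $\delta>0$ such that, for all $x_1,\dots,x_J\in E$ within $\delta$ of $x_0$, there are $P_j\in H_l(x_j)$, $1\le j\le J$, satisfying
$$|\partial^\gamma(P_i-P_j)(x_j)|\le\varepsilon|x_i-x_j|^{k-|\gamma|}\qquad(0\le i,j\le J,\ |\gamma|\le k).$$

Fefferman [Fef06] proves that there are integers $J$ and $L$, depending only on $n$ and $k$, with the following property. *If $E$ is compact, then $f$ has a $C^k$ extension if and only if $H_L(x)$ is nonempty for every $x\in E$.*

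*Proof of Theorem 4.1 (1).* Take $E=X$, and treat the real and imaginary parts of $f$ separately. They are semialgebraic functions. By the Tarski–Seidenberg theorem, the set $B=\{x:H_L(x)=\emptyset\}$ is semialgebraic.

If there is a $C^k$ extension near $p$, its Taylor polynomials belong to all the $H_l(x)$ for $x$ near $p$. Hence $p\notin\overline B$.

Conversely, suppose that a closed ball centred at $p$ misses $B$. By induction on $l$, the sets $H_l(x)$ computed on the intersection of $X$ with this ball contain those computed on $X$. So they are nonempty, and Fefferman's theorem gives an extension near $p$.

The set of points without a local extension is therefore $\overline B$, which is closed and semialgebraic. ∎
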